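\documentclass[a4paper]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\grt}{\mathfrak{grt}_1}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\ad}{ad}

\title{The Deligne--Drinfeld conjecture from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the upper bound in the Deligne--Drinfeld conjecture: bracket the pentagon equation with $t_{23}$, set $t_{13}^2=t_{23}^2=0$ in characteristic two, and read off the term of lowest degree in $t_{34}$. We also recover Willwacher's free generators in characteristic two.
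\end{abstract}

\maketitle

\section{Introduction}
Write $\Lie_K(x,y)\subset K\langle x,y\rangle$ for the free Lie algebra and the free associative algebra over a field $K$, graded by giving both letters weight $1$. The Drinfeld--Kohno Lie algebra $\mathfrak t_4(K)$ has generators $t_{ij}=t_{ji}$, $1\le i\neq j\le 4$, and relations
\begin{equation}\label{eq:braid}
[t_{ij},t_{k\ell}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0,
\end{equation}
where different letters stand for different indices. The Grothendieck--Teichm\"uller Lie algebra $\grt(K)=\bigoplus_n\grt(K)_n$ is the graded space of all $\psi\in\Lie_K(x,y)$ such that, with $z=-x-y$,
\begin{gather}
\psi(x,y)+\psi(y,x)=0,\label{eq:sym}\\
\psi(x,y)+\psi(y,z)+\psi(z,x)=0,\label{eq:hex}\\
[x,\psi(x,y)]+[z,\psi(z,y)]=0,\label{eq:cab}
\end{gather}
and, in $\mathfrak t_4(K)$,
\begin{multline}\label{eq:pent}
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})\\
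=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).
\end{multline}
We call these the symmetry, hexagon, cabling and pentagon equations. The bracket is Ihara's,
\[
\{\psi,\varphi\}=[\psi,\varphi]+D_\psi\varphi-D_\varphi\psi,
\]
where $D_\psi$ is the derivation $x\mapsto 0$, $y\mapsto[y,\psi]$.

Denote by $\mathfrak f(K)$ the free Lie algebra with one generator in each of the weights $3,5,7,\dots$, and by $d_n$ its dimension in weight $n$, which does not depend on $K$. For every $m\geq1$, Drinfeld \cite{Drinfeld} constructed an element of $\grt(\Q)_{2m+1}$ in which $\ad_x^{2m}y$ has a nonzero coefficient. Any choice of such elements defines a morphism
\begin{equation}\label{eq:DD}
\mathfrak f(\Q)\longrightarrow\grt(\Q),
\end{equation}
and the Deligne--Drinfeld conjecture predicts that it is bijective. Injectivity is due to Brown \cite{Brown}; see \cite{WFree} for arbitrary choices. OpenAI \cite{OpenAI} settled the conjecture by proving the matching upper bound.

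\begin{thm}\label{thm:main1}
For all $n\geq 1$ one has $\dim_\Q\grt(\Q)_n\le d_n$.
\end{thm}

That proof was simplified by Willwacher \cite{W} and by Enriquez and Schneps \cite{ES}, and interpreted geometrically by Markarian \cite{Markarian}. Both simplifications rewrite $\psi$ modulo $2$ in the coordinates $x^2$, $y$, $[x,y]$, and then take two steps. The first shows that deleting $x^2$ loses no information. In \cite{W} it rests on a specially constructed representation of $\mathfrak t_4$, and in \cite{ES} on the structure of a filtered Lie algebra with nine generators. The second step bounds the image by means of another representation. Hirose \cite{Hirose} found a different proof, which reduces words to Hoffman words by confluence relations and passes to the pentagon by a theorem of Furusho \cite{FurushoConf}.

The proof below takes one step, and needs neither new coordinates nor a special representation. It uses the adjoint action of $\mathfrak t_4$ on its free ideal $\Lie(t_{13},t_{23},t_{34})$, evaluated on the single element $t_{23}$. Apart from textbook facts on free Lie algebras it is self-contained, and it is complete at the end of Section~\ref{sec:proof}.

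\begin{ex}\label{ex:low}
Over $\F_2$ there are no nonzero solutions of weight $1$ or $2$. The only candidates allowed by \eqref{eq:sym} are $x+y$ and $[x,y]$. For the former the two sides of \eqref{eq:pent} differ by $t_{12}+t_{34}$, and the latter violates \eqref{eq:hex}.
\end{ex}

\subsection{Passing to characteristic 2}\label{sec:reduction}
The graded pieces of $\Lie_\Z(x,y)$ and of $\mathfrak t_4(\Z)$ are free abelian groups (see Lemma~\ref{lem:t4}). So $\grt(K)_n$ is the kernel over $K$ of one fixed integer matrix. Reduction modulo $2$ cannot raise the rank of that matrix, whence
\[
\dim_\Q\grt(\Q)_n\le\dim_{\F_2}\grt(\F_2)_n .
\]
We bound the right-hand side in Sections~\ref{sec:action} and~\ref{sec:proof}. In Section~\ref{sec:ihara} we show that the bound is attained, and so obtain the sharper form of Theorem~\ref{thm:main1} discovered in \cite{W}.

\begin{thm}\label{thm:main2}
The space $\grt(\F_2)$ is a Lie algebra under the Ihara bracket. It is freely generated by the elements
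\[
\sigma_3=[x+y,[x,y]],\qquad \sigma_{2m+3}=\{[x,y],\sigma_{2m+1}\}\quad(m\ge1)
\]
of weights $3,5,7,\dots$. In particular it has dimension $d_n$ in every weight $n$.
\end{thm}

\subsection*{Acknowledgements}
Reduction modulo $2$, the role of $x^2=0$ and the passage to leading terms are ideas of \cite{OpenAI}. The algebra $R$ below was suggested by the representation in \cite{W}, in which $t_{12}$, $t_{13}$ and $t_{23}$ square to zero. The use of a second square-zero operator to produce generators of weights $2$ and $3$ comes from \cite[\S3.3]{W}, and symmetry is combined with a valuation estimate in \cite[\S3.3]{ES}, following Willwacher. The contribution of this note is to run the whole argument on the identity \eqref{eq:key} in $R$, with the ordinary depth filtration. Section~\ref{sec:ihara} follows the plan of \cite[\S4]{W} with shorter computations. The cyclic pentagon and the derivations used there go back to \cite{Drinfeld,Ihara}.

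\subsection*{AI usage statement}
This note, including its proofs, was written by an AI system. No step relies on a computer calculation.

\section{The action on \texorpdfstring{$\Lie(a,b,c)$}{Lie(a,b,c)}}\label{sec:action}
\subsection{A consequence of the pentagon}
Put
\[
a=t_{13},\qquad b=t_{23},\qquad c=t_{34}.
\]
We recall a classical decomposition, with its proof.

\begin{lemma}\label{lem:t4}
Over any commutative ring, $\mathfrak t_4=\Lie(a,b,c)\rtimes\mathfrak t_3$. Here $\Lie(a,b,c)$ is free, and $\mathfrak t_3$ is the direct sum of the free Lie algebra $\Lie(t_{12},t_{24})$ and a central line spanned by $t_{12}+t_{14}+t_{24}$.
\end{lemma}
\begin{proof}
The relations \eqref{eq:braid} without the index $3$ present $\mathfrak t_3$. The others say that, for $\{i,j,k\}=\{1,2,4\}$, the element $t_{ij}$ acts as the derivation
\[
t_{i3}\mapsto[t_{i3},t_{j3}],\qquad t_{j3}\mapsto[t_{j3},t_{i3}],\qquad t_{k3}\mapsto0 .
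\]
These three derivations of the free Lie algebra kill $a+b+c$, so they commute with their sum $-\ad_{a+b+c}$. They therefore define an action of $\mathfrak t_3$, and \eqref{eq:braid} presents the semidirect product.
\end{proof}

From now on the ground field is $\F_2$ unless another is named. Thus $\ad_p^2=\ad_{p^2}$ in any associative algebra, and the square of a derivation is a derivation. We often use that a Lie polynomial without linear term is unchanged when we add to one of its arguments an element commuting with both.

Let $X$ and $Y$ be the derivations of $\Lie(a,b,c)$ given by $t_{12}$ and $t_{23}+t_{24}+t_{34}$. Then $Y=Y_0+Y_1$, with the following values on the generators:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 &a&b&c\\\hline
X&[a,b]&[a,b]&0\\
Y_0&[a,b]&0&0\\
Y_1&[a,c]&0&0
\end{array}
\end{equation}

\begin{lemma}\label{lem:key}
Every solution $\psi$ of \eqref{eq:pent} without linear term satisfies
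\begin{equation}\label{eq:key}
\psi(X,Y)(b)=\bigl[\psi(a+b,c)+\psi(b,c)+\psi(a+b,b),\,b\bigr].
\end{equation}
\end{lemma}
\begin{proof}
In the first term of \eqref{eq:pent}, add $t_{34}$ to the second argument. In the last term, add $t_{12}+t_{13}+t_{23}$ to the first argument. Neither term changes. Now bracket the equation with $b=t_{23}$. The term $\psi(t_{12}+t_{13},t_{24}+t_{34})$ drops out, because both of its arguments commute with $t_{23}$.
\end{proof}

\subsection{The bound in each depth}
Fix $n\ge3$. For $\psi\in\grt(\F_2)_n$ let $\psi^{(r)}$ be the component of degree $r$ in $y$. The depth filtration
\[
\grt(\F_2)_n=F^1\supset F^2\supset\dots\supset F^n=0
\]
is given by $F^r=\{\psi:\psi^{(s)}=0\text{ for }s<r\}$.

Let $\Lie(u,v)$ be free on generators of weights $2$ and $3$, and let $d_{n,r}$ be the dimension of the span of its Lie monomials of weight $n$ with $r$ letters. Such a monomial has $3r-n$ letters $u$ and $n-2r$ letters $v$.

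\begin{thm}\label{thm:depth}
For $1\le r<n$ one has $\dim F^r/F^{r+1}\le d_{n,r}$.
\end{thm}

Lazard elimination \cite[Ch.~II, \S2, Proposition~10]{Bourbaki} states that
\begin{equation}\label{eq:lazard}
\Lie(u,v)=\F_2u\ltimes\Lie(v,\ad_uv,\ad_u^2v,\dots),
\end{equation}
where the second factor is free on the listed elements. Their weights are $3,5,7,\dots$, so $\sum_rd_{n,r}=d_n$. Theorem~\ref{thm:depth} and Example~\ref{ex:low} therefore give
\begin{equation}\label{eq:bound}
\dim\grt(\F_2)_n\le d_n\qquad\text{for all }n\geq1,
\end{equation}
and Theorem~\ref{thm:main1} follows by Section~\ref{sec:reduction}.

\section{Proof of Theorem \ref{thm:depth}}\label{sec:proof}
\subsection{Elements of square zero}
We shall read \eqref{eq:key} in the algebra
\[
R=\F_2\langle a,b,c\rangle/(a^2,b^2).
\]
The words containing neither $aa$ nor $bb$ form a basis of $R$. Our first lemma concerns the right-hand side of \eqref{eq:key}, and the second the left-hand side.

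\begin{lemma}\label{lem:words}
Let $f\in\F_2\langle x,y\rangle$, and suppose that some word $w$ containing both letters occurs in $f$. Then $[f(a+b,c)+f(b,c),\,b]\neq0$ in $R$.
\end{lemma}
\begin{proof}
In $w$, replace each $y$ by $c$, and each maximal run of $x$'s by an alternating word in $a,b$ of the same length. If $w$ ends with such a run, let that one end with $a$. Let all other runs begin with $a$. The resulting word $\tilde w$ contains $a$, and neither begins nor ends with $b$. Hence $\tilde wb$ is a basis word which occurs neither in $f(b,c)b$ nor in any element of $bR$. Its coefficient in $f(a+b,c)b$ is the coefficient of $w$ in $f$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $p,q$ be elements of an associative $\F_2$-algebra with $p^2=0$. A Lie monomial with $i$ letters $p$ and $j\geq1$ letters $q$ is a sum of Lie monomials with $i$ letters $[p,q]$ and $j-i$ letters $q$. The sum is empty if $j<i$.
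\end{lemma}
\begin{proof}
We have $[p,[p,q]]=[p^2,q]=0$. So $\ad_p$ acts on a Lie monomial in $q$ and $[p,q]$ by replacing one letter $q$ by $[p,q]$, in all possible ways. The claim follows by induction on the length of the monomial.
\end{proof}

\subsection{The term of lowest degree}
Grade $R$ by the number of letters $c$. The derivations \eqref{eq:table} send $a^2$ and $b^2$ to commutators with $a^2$ and $b^2$, so they act on $R$. The operators $X$ and $Y_0$ have degree $0$, and $Y_1$ has degree $1$.

Both $X$ and $Y_0$ send each generator to $0$ or $[a,b]$. Both kill $[a,b]$, since this element commutes with $a$ and $b$ in $R$. Hence the derivations $X^2$, $Y_0^2$ and $[X,Y_0]$ vanish on the generators, and
\[
X^2=Y_0^2=[X,Y_0]=0\qquad\text{on }R.
\]
In particular $U=[X,Y]=[X,Y_1]$ is homogeneous of degree $1$. Put $V=[Y_0,U]$.

For $\psi\in F^r$, let $\Lambda(\psi)$ be the component of degree $r$ of the operator $\psi(X,Y)$ on $R$. Theorem~\ref{thm:depth} follows from two properties of the linear map $\Lambda$.

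\smallskip
\emph{The image of $\Lambda$ has dimension at most $d_{n,r}$.}
By the symmetry \eqref{eq:sym}, every monomial of $\psi\in F^r$ has at least $r$ letters $x$. Lemma~\ref{lem:square} with $(p,q)=(X,Y)$ thus writes $\psi(X,Y)$ as a sum of Lie monomials with $i\ge r$ letters $U$ and $n-2i$ letters $Y=Y_0+Y_1$. As $U$ and $Y_1$ have degree $1$, the component $\Lambda(\psi)$ is a sum of Lie monomials with $r$ letters $U$ and $n-2r$ letters $Y_0$. By Lemma~\ref{lem:square} with $(p,q)=(Y_0,U)$, it is a sum of Lie monomials with $3r-n$ letters $U$ and $n-2r$ letters $V$. These span a space of dimension at most $d_{n,r}$.

\smallskip
\emph{The kernel of $\Lambda$ lies in $F^{r+1}$.}
Since $r\geq1$ and $\psi(a+b,b)$ has degree $0$, the component of degree $r$ of \eqref{eq:key} is
\begin{equation}\label{eq:lowest}
\Lambda(\psi)(b)=\bigl[\psi^{(r)}(a+b,c)+\psi^{(r)}(b,c),\,b\bigr].
\end{equation}
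Every word of $\psi^{(r)}$ contains both letters, as $1\le r<n$. So $\Lambda(\psi)=0$ forces $\psi^{(r)}=0$ by Lemma~\ref{lem:words}.

\smallskip
This proves Theorem~\ref{thm:depth}, and with it Theorem~\ref{thm:main1}.\qed

\begin{ex}
For $\psi=\sigma_3=[x^2,y]+[x,y^2]$ and $r=1$ we get $\psi(X,Y)=[Y,U]$, so $\Lambda(\psi)=V$, while $\psi^{(1)}=[x^2,y]$. Both sides of \eqref{eq:lowest} equal $[[[a,b],c],b]$.
\end{ex}

\section{Free generation under the Ihara bracket}\label{sec:ihara}
For Theorem~\ref{thm:main2} it remains to show that the $\sigma_{2m+1}$ generate a free Lie algebra inside $\grt(\F_2)$. Write $\kappa=[x,y]$ and $\mathfrak g=\F_2\kappa\oplus\grt(\F_2)$. All Lie polynomials in $x,y$ denoted by Greek letters below have no linear term.

\subsection{The defining equations rewritten}\label{sec:rewrite}
Define $p_i\in\mathfrak t_4$ for $i\in\Z/5$ by
\[
p_0=t_{12},\quad p_1=t_{12}+t_{13}+t_{23},\quad p_2=t_{23},\quad p_3=t_{23}+t_{24}+t_{34},\quad p_4=t_{34}.
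\]
Together with $T=\sum_{i<j}t_{ij}$ they form a basis in weight $1$. The relations \eqref{eq:braid} are equivalent to the centrality of $T$ together with
\begin{equation}\label{eq:six}
[p_i,p_{i+1}]=0\quad(i\in\Z/5),\qquad[t_{13},t_{24}]=0.
\end{equation}
Indeed, \eqref{eq:six} amounts to those relations which do not involve $t_{14}$, and the others then result from bracketing $T$ with $t_{12},t_{13},t_{23},t_{24},t_{34}$.

Put $\psi_i=\psi(p_{i-1},p_{i+1})$, which commutes with $p_i$, and $\Pi(\psi)=\sum_i\psi_i$. Explicitly, $\psi_1,\dots,\psi_5$ are
\begin{gather*}
\psi(t_{12},t_{23}),\qquad\psi(t_{12}+t_{13},t_{24}+t_{34}),\qquad\psi(t_{23},t_{34}),\\
\psi(t_{23}+t_{24},t_{12}),\qquad\psi(t_{34},t_{13}+t_{23}).
\end{gather*}
Let $\tau$ be the involution of $\F_2\langle x,y\rangle$ which fixes $x$ and exchanges $y$ with $z=x+y$.

\begin{lemma}\label{lem:rewrite}
One has $\psi\in\grt(\F_2)$ if and only if $\Pi(\psi)=0$ and $\tau D_\psi\tau=D_\psi$.
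\end{lemma}
\begin{proof}
The morphism $t_{12}\mapsto x$, $t_{23}\mapsto y$, $t_{13}\mapsto z$, $t_{i4}\mapsto0$ sends $\Pi(\psi)$ to $\psi(x,y)+\psi(y,x)$. So in both directions we may assume \eqref{eq:sym}. Then $\Pi(\psi)=0$ is the pentagon. The condition $\tau D_\psi\tau=D_\psi$ reads
\[
[y,\psi(x,y)]=[z,\psi(x,z)],
\]
which is \eqref{eq:cab} with $x$ and $y$ exchanged. Substituting $z$ for $x$ in it gives $[y,\psi(z,y)]=[x,\psi(z,x)]$. The sum of these two equations says that the left-hand side of \eqref{eq:hex} commutes with $y$. It then lies in $\F_2[y]$, and so it is zero.
\end{proof}

\begin{lemma}\label{lem:seeds}
One has $\Pi(\kappa)=0$ and $\tau D_\kappa\tau=D_\kappa+\ad_{x^2}$. Moreover $\sigma_3\in\grt(\F_2)$.
\end{lemma}
\begin{proof}
Expansion gives $\Pi(\kappa)=[t_{12},t_{34}]+[t_{13},t_{24}]=0$. The derivation $D_\psi+\tau D_\psi\tau$ kills $x$ and sends $y$ to $(1+\tau)[y,\psi]$. For $\psi=\kappa$ this is $[x,\kappa]=[x^2,y]$. For $\psi=\sigma_3=[z,\kappa]$ it is $[y,[z,\kappa]]+[z,[y,\kappa]]=[\kappa,\kappa]=0$. Finally,
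\[
0=\Bigl[\sum_jp_j,\Pi(\kappa)\Bigr]=\Pi(\sigma_3)+\sum_i[p_{i+2},\kappa_i]+\sum_i[p_{i-2},\kappa_i].
\]
As $p_{i+1}$ and $p_{i+2}$ commute, $[p_{i+2},\kappa_i]=[p_{i+1},\kappa_{i+3}]$. So the last two sums cancel, and $\Pi(\sigma_3)=0$.
\end{proof}

Consequently every $\psi\in\mathfrak g$ satisfies \eqref{eq:sym} and \eqref{eq:pent}. If $\lambda$ is its coefficient of $\kappa$, then
\begin{equation}\label{eq:twisted}
\tau D_\psi\tau=D_\psi+\lambda\ad_{x^2},\qquad\text{that is,}\qquad
[y,\psi(x,y)]=[z,\psi(x,z)+\lambda x^2].
\end{equation}

\subsection{Closure under the bracket}
\begin{prop}\label{prop:closure}
If $\psi,\varphi\in\mathfrak g$, then $\theta=\{\psi,\varphi\}$ lies in $\grt(\F_2)$.
\end{prop}
\begin{proof}
We check the conditions of Lemma~\ref{lem:rewrite}. Both $D_\psi$ and $D_\varphi$ kill $x$, so they commute with $\ad_{x^2}$. Hence $D_\theta=[D_\psi,D_\varphi]$ commutes with $\tau$ by \eqref{eq:twisted}.

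Put $h_i=\psi_1+\dots+\psi_i$. As $h_5=\Pi(\psi)=0=h_0$, the index may be read modulo $5$. We claim that
\[
\delta(T)=0,\qquad\delta(p_i)=[p_i,h_i]=[p_i,h_{i-1}]
\]
defines a derivation of $\mathfrak t_4$. A relation $[s,t]=0$ is respected whenever $\delta$ agrees on $s$ and $t$ with one and the same inner derivation of the enveloping algebra. For the pairs $T,p_i$ and $p_i,p_{i+1}$, take $\ad_{h_i}$. By \eqref{eq:six}, only the pair $t_{13}=p_0+p_1+p_2$, $t_{24}=p_2+p_3+p_4$ remains. Apply \eqref{eq:twisted} with $x=t_{23}$ and $y=t_{12}$ or $t_{34}$. We may add $p_1$ or $p_3$, respectively, to $z$, and we find
\begin{align*}
\delta(t_{13})&=[t_{13},h_1]+[t_{12},\psi_1]=[t_{13},\,h_1+\psi(t_{13},t_{23})+\lambda t_{23}^2],\\
\delta(t_{24})&=[t_{24},h_2]+[t_{34},\psi_3]=[t_{24},\,h_2+\psi(t_{23},t_{24})+\lambda t_{23}^2].
\end{align*}
By the pentagon with the indices $2$ and $3$ exchanged, the second entries of the two brackets on the right differ by
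\[
\psi(t_{13},t_{23})+\psi_2+\psi(t_{23},t_{24})=\psi(t_{12}+t_{23},t_{24})+\psi(t_{13},t_{23}+t_{34}).
\]
The last two terms commute with $t_{13}$ and $t_{24}$, respectively. Adding each to the corresponding entry makes the two entries equal, which proves the claim.

The derivation $\delta+\ad_{h_{i-1}}$ kills $p_{i-1}$ and sends $p_{i+1}$ to $[p_{i+1},\psi_i]$. It therefore sends $\varphi_i$ to $(D_\psi\varphi)_i$. Summing over $i$ and using $\Pi(\varphi)=0$, we obtain
\[
\Pi(D_\psi\varphi)=\sum_{1\le j<i\le5}[\psi_j,\varphi_i].
\]
In the same way $\Pi(D_\varphi\psi)$ is the sum over $j>i$, while $\Pi([\psi,\varphi])$ is the sum over $j=i$. Thus $\Pi(\theta)=[\Pi(\psi),\Pi(\varphi)]=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
By Lemma~\ref{lem:seeds} and Proposition~\ref{prop:closure}, $\grt(\F_2)$ is a Lie algebra containing all the $\sigma_{2m+1}$.

Let a bar denote the image in $A=\F_2\langle x,y\rangle/(x^2)$. If $\bar\psi$ commutes with $x$, then $D_\psi$ induces $\ad_{\bar\psi}$ on $A$. If $\bar\varphi$ commutes with $x$ too, it follows that
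\[
\overline{\{\psi,\varphi\}}=3[\bar\psi,\bar\varphi]=[\bar\psi,\bar\varphi].
\]
So the elements $\psi\in\mathfrak g$ with $[x,\bar\psi]=0$ form a subalgebra, on which the bar is a morphism of Lie algebras. This subalgebra contains $\kappa$ and $\sigma_3$, whose images are $u=[x,y]$ and $v=[x,y^2]$. Hence $\bar\sigma_{2m+1}=\ad_u^{m-1}v$.

Order the words of each length lexicographically, with $x>y$. The leading word of a product of $u$'s and $v$'s is the corresponding product of the words $xy$ and $xyy$. These products are pairwise distinct and do not contain $xx$. So $u$ and $v$ freely generate an associative subalgebra of $A$, and hence a free Lie algebra. By \eqref{eq:lazard} there is no Lie relation among the $\bar\sigma_{2m+1}$, and so there is none among the $\sigma_{2m+1}$. The Lie algebra they generate has dimension $d_n$ in weight $n$, and by \eqref{eq:bound} it is all of $\grt(\F_2)$.\qed

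\subsection{The conjecture without Brown's theorem}
As in \cite{OpenAI} and \cite[\S4.4]{W}, the injectivity of \eqref{eq:DD} need not be quoted. We use the Shirshov--Witt theorem \cite[Theorem~2.5]{Reutenauer}: over a field, every subalgebra of a free Lie algebra is free. We also use that a positively graded Lie algebra which is free is freely generated by any homogeneous lift of a basis of its abelianization. Indeed, the map from the free Lie algebra on such a lift is onto by induction on the weight, and it is injective because it is bijective on all lower central quotients.

The lattice $L=\grt(\Q)\cap\Lie_\Z(x,y)$ is saturated and closed under the Ihara bracket. So $L/2L$ is a graded subalgebra of $\grt(\F_2)$, and it is free by Theorem~\ref{thm:main2}. Lift homogeneous free generators of $L/2L$ to $L$. The Hall monomials of weight $n$ in the lifts reduce to a basis of $L_n/2L_n$, so they form a basis of $\grt(\Q)_n$. Thus $\grt(\Q)$ is free.

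Drinfeld's elements have distinct weights, and each has a term of degree one in $y$. No Ihara bracket in $\grt(\Q)$ has such a term. They are therefore linearly independent in the abelianization, and belong to a free generating set. Hence \eqref{eq:DD} is injective, and by Theorem~\ref{thm:main1} it is an isomorphism.

\begin{thebibliography}{Wil26b}

\bibitem[Bou72]{Bourbaki}
N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 2 et 3}, Hermann, 1972.

\bibitem[Bro12]{Brown}
F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[Dri91]{Drinfeld}
V.~G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

\bibitem[ES26]{ES}
B.~Enriquez and L.~Schneps, \emph{A simplified version of OpenAI's proof of the Deligne--Drinfeld conjecture}, arXiv:2612.14051.

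\bibitem[Fur18]{FurushoConf}
H.~Furusho, \emph{The pentagon equation and the confluence relations}, arXiv:1809.00789.

\bibitem[Hir26]{Hirose}
M.~Hirose, \emph{Confluence relations, Hoffman basis over $\Z_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.

\bibitem[Iha92]{Ihara}
Y.~Ihara, \emph{On the stable derivation algebra associated with some braid groups}, Israel J. Math. \textbf{80} (1992), 135--153.

\bibitem[Mar26]{Markarian}
N.~Markarian, \emph{A remark on the AI proof of the Deligne--Drinfeld conjecture}, arXiv:2611.01745.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{The Deligne--Drinfeld conjecture}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem[Reu93]{Reutenauer}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Wil26a]{WFree}
T.~Willwacher, \emph{On free generators in the Grothendieck--Teichm\"uller Lie algebra}, arXiv:2607.18793.

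\bibitem[Wil26b]{W}
T.~Willwacher, \emph{The Deligne--Drinfeld conjecture after OpenAI}, arXiv:2610.15592.

\end{thebibliography}

\end{document}
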